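\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\mmfvs}{\mathrm{mmfvs}}

\title{Approximating Maximum Minimal FVS by Greedy Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dublois, Hanaka, Khosravian Ghadikolaei, Lampis and Melissinos proved that \textsc{Max Min FVS} has a polynomial-time $O(n^{2/3})$-approximation, and that the exponent is optimal unless $\mathrm{P}=\mathrm{NP}$. We give a much shorter proof of the upper bound. The algorithm extends each set of one or two vertices to an arbitrary maximal induced forest and returns the largest complement. If the output has size $k$, then the cycle rank of the graph, and hence the optimum, is at most $k^2(k+1)$. No preprocessing or case analysis is needed. We include the matching reduction for completeness.

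Starting the greedy procedure from larger sets gives an $r$-approximation in time $2^{O(n/r^{3/2})}n^{O(1)}$. This improves the previous bound $n^{O(n/r^{3/2})}$ and answers a question of the same authors.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} (fvs) of a graph is a set of vertices that meets every cycle. It is \emph{minimal} if none of its proper subsets does so. A minimal fvs is easy to find: grow an induced forest until no vertex can be added, and take the complement. \textsc{Max Min FVS} asks for the largest set that this procedure can produce.

The approximability of the problem was determined by Dublois et al.~\cite{DHKLM}. Their main result is that ratio $O(n^{2/3})$ is achievable in polynomial time, while ratio $n^{2/3-\epsilon}$ is not, unless $\mathrm{P}=\mathrm{NP}$. The problem thus falls strictly between \textsc{Max Min Vertex Cover}, whose threshold is $n^{1/2}$~\cite{Boria}, and \textsc{Upper Dominating Set}, whose threshold is $n$~\cite{Bazgan}.

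The lower bound of \cite{DHKLM} is a short reduction, and most of the work lies in the upper bound. That proof first shows how to lift solutions through vertex deletions and edge contractions, and that two reduction rules preserve the optimum. It then counts the neighbors of an fvs in a reduced graph and locates a vertex of high degree. Finally, it separates two cases according to how the neighbors of this vertex are spread over a forest, and contracts the graph differently in each.

Our contribution is a proof that needs none of these steps (Theorem~\ref{thm:poly}). We run the greedy procedure from every vertex and every pair of vertices. If no run returns more than $k$ vertices, then:
\begin{itemize}
\item two vertices are joined by at most $k+1$ internally disjoint paths;
\item hence a vertex has at most $k(k+1)$ incident edges that lie on cycles;
\item hence at most $k^2(k+1)$ edges suffice to meet all cycles.
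\end{itemize}
A minimal fvs is never larger than a set of edges meeting all cycles, so the optimum is at most $k^2(k+1)$. Comparing with edges, rather than with $n$, is what makes preprocessing unnecessary. The $O(\Delta)$-approximation and the extremal bound of \cite{DHKLM} follow in a few lines.

The argument also extends to super-polynomial time. Dublois et al.\ obtain ratio $r$ in time $n^{O(n/r^{3/2})}$, using a branching algorithm that calls Courcelle's theorem. They ask whether time $2^{O(n/r^{3/2})}$ is possible. We show that it is, with the greedy procedure as the only subroutine (Theorem~\ref{thm:subexp}).

To give the full main result of \cite{DHKLM}, we prove the polynomial-time lower bound in Section~\ref{sec:hard}. The reduction there is theirs. The only result we use without proof is the inapproximability of \textsc{Max Independent Set}, on which they also rely. We do not revisit their ETH lower bound or their NP-hardness result for maximum degree six.

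\bigskip
\noindent{\bf Related work} Mishra and Sikdar~\cite{Mishra} proved the earlier hardness bound $n^{1/2-\epsilon}$. Work after \cite{DHKLM} has concentrated on parameterized complexity. Gaikwad et al.~\cite{Gaikwad} give an approximation scheme parameterized by vertex cover. Lampis, Melissinos and Vasilakis~\cite{LMV} give exact algorithms parameterized by treewidth and by solution size. We know of no proof of the $O(n^{2/3})$ bound other than that of \cite{DHKLM}.

Several of our ingredients have precedents. Two vertices joined by many disjoint paths are the source of a large solution in one of the two cases of \cite{DHKLM}. The same configuration underlies a rule in Bodlaender's cubic kernel for \textsc{Min FVS}~\cite{Bodlaender}. Bounding the degree of a vertex through a small set that avoids it and meets its cycles is familiar from the quadratic kernel for that problem~\cite{Thomasse}, as presented in \cite[Chapter~9]{Cygan}. Lemma~\ref{lem:rank} is the standard observation that cycles with private edges are independent. In Section~\ref{sec:subexp} we borrow from \cite{DHKLM} the division of an fvs into about $\sqrt r$ blocks, the guessing of its intersection with an optimal solution, and the counting idea behind Lemma~\ref{lem:count}(b).

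\section{Preliminaries}

Graphs are finite, simple and nonempty. The input is $G=(V,E)$, with $n$ vertices and maximum degree $\Delta$. We write $\mmfvs(G)$ for the largest size of a minimal fvs. An \emph{$r$-approximation} is a minimal fvs of size at least $\mmfvs(G)/r$. Each vertex $u$ of a minimal fvs $S$ has a \emph{private cycle}, meaning a cycle that meets $S$ exactly in $u$.

Call $K\subseteq V$ \emph{acyclic} if $G[K]$ is a forest. For such a set, start from the fvs $V\setminus K$, scan its vertices in a fixed order, and discard each vertex whose removal still leaves an fvs. Denote the result by $X(K)$. It is computed in polynomial time, and all we use about it is that
\[
X(K)\text{ is a minimal fvs disjoint from }K.
\]

A \emph{feedback edge set} is a set of edges containing an edge of every cycle. The \emph{cycle rank} of $G$ is $\beta(G)=|E|-n+c$, where $c$ is the number of components.

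\begin{lemma}\label{lem:rank}
If $S$ is a minimal fvs and $D$ is a feedback edge set of $G$, then $|S|\le\beta(G)\le|D|$.
\end{lemma}

\begin{proof}
For each $u\in S$ choose a private cycle $C_u$ and an edge $e_u$ of $C_u$ incident with $u$. The cycle $C_u$ contains no $e_{u'}$ with $u'\ne u$. So the chosen edges are distinct, and after all of them are deleted the ends of each $e_u$ are still joined by $C_u-e_u$. The remaining graph has $c$ components, which gives $|E|-|S|\ge n-c$. On the other hand, $G-D$ is a forest with at least $c$ components, so $|E|-|D|\le n-c$.
\end{proof}

\section{Polynomial Time Approximation}

The whole algorithm is the following.
\begin{quote}
Compute $X(\{v,w\})$ for all $v,w\in V$, including $v=w$, and return the largest of these sets.
\end{quote}
A set of at most two vertices is acyclic, so the algorithm is well defined. It returns a minimal fvs in polynomial time. Throughout this section, $k$ is the size of its output.

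\subsection{Combinatorial Tools}

\begin{lemma}\label{lem:paths}
Any family of internally disjoint paths between two distinct vertices $v,w$ has at most $k+1$ members.
\end{lemma}

\begin{proof}
The set $X(\{v,w\})$ has at most $k$ vertices and avoids $v$ and $w$, so it meets at most $k$ of the paths. It misses at most one, since any two of them form a cycle.
\end{proof}

Call an edge a \emph{cycle edge} if it lies on some cycle.

\begin{lemma}\label{lem:degree}
Every vertex $v$ is incident with at most $k(k+1)$ cycle edges.
\end{lemma}

\begin{proof}
Let $X=X(\{v\})$. For each cycle edge $e$ at $v$, leave $v$ along $e$ and follow a cycle containing $e$ up to the first vertex of $X$. This gives a path from $v$ to $X$. Apart from their last vertices, these paths lie in the forest $G-X$, and they leave $v$ by different edges. They are therefore internally disjoint. By Lemma~\ref{lem:paths}, at most $k+1$ of them end at each of the at most $k$ vertices of $X$.
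\end{proof}

\subsection{Approximation Ratio and Extremal Consequences}

\begin{theorem}\label{thm:poly}
We have $\mmfvs(G)\le\beta(G)\le k^2(k+1)$. Consequently, the algorithm approximates \textsc{Max Min FVS} within ratio $2^{1/3}n^{2/3}$.
\end{theorem}

\begin{proof}
The cycle edges incident with the output form a feedback edge set. By Lemma~\ref{lem:degree} there are at most $k\cdot k(k+1)$ of them, and Lemma~\ref{lem:rank} gives the two inequalities. If $k=0$, the output is optimal. Otherwise $\mmfvs(G)\le 2k^3$, so
\[
\frac{\mmfvs(G)}{k}\le 2^{1/3}\,\mmfvs(G)^{2/3}\le 2^{1/3}n^{2/3}.\qedhere
\]
\end{proof}

We record two by-products, which are not needed later.

\begin{corollary}
If $\Delta\ge1$, every minimal fvs $S$ is a $\Delta$-approximation.
\end{corollary}

\begin{proof}
The at most $\Delta|S|$ edges incident with $S$ form a feedback edge set. Apply Lemma~\ref{lem:rank}.
\end{proof}

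Following \cite{DHKLM}, call a graph \emph{reduced} if all degrees are at least two and any two adjacent vertices of degree two have a common neighbor. The next statement is the extremal bound from which they derive their cubic kernel.

\begin{corollary}
If $G$ is reduced, then $\mmfvs(G)\ge k\ge(n/16)^{1/3}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:poly} it suffices to show $n\le8\beta(G)$. Both sides are additive over components, so let $G$ be connected. The inequality holds for a triangle. Otherwise every vertex of degree two has a neighbor of degree at least three, since three consecutive vertices of degree two would form a triangle component. Hence
\[
n\le\sum_{v:\,d(v)\ge3}(d(v)+1)\le4\sum_{v\in V}(d(v)-2)=8(|E|-n)\le8\beta(G).\qedhere
\]
\end{proof}

\section{Sub-exponential Time Approximation}\label{sec:subexp}

For a better ratio, we replace the two starting vertices by subsets of two blocks. The first block comes from an arbitrary minimal fvs, and the second from a minimal fvs that avoids the first subset. The following count takes the place of Lemma~\ref{lem:paths}.

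\begin{lemma}\label{lem:count}
Let $X$ be an fvs of a graph $H$, and let $K\subseteq V(H)\setminus X$. Let $\mathcal T$ be a family of pairwise disjoint connected vertex sets, all disjoint from $K$.
\begin{enumerate}
\item[(a)] If no member of $\mathcal T$ meets $X$, then at most $|K|+|\mathcal T|$ edges join $K$ to members of $\mathcal T$.
\item[(b)] If every member of $\mathcal T$ is joined to $K$ by at least two edges, then $|\mathcal T|\le|X|+|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $K$ and the members of $\mathcal T$ together induce a forest. It has at most $|K|+\sum_{T\in\mathcal T}|T|$ edges, of which $\sum_{T\in\mathcal T}(|T|-1)$ lie inside members. For (b), apply (a) to the $p\ge|\mathcal T|-|X|$ members that avoid $X$. This gives $2p\le|K|+p$.
\end{proof}

\begin{theorem}\label{thm:subexp}
Given $G$ and $r\ge1$, an $r$-approximation for \textsc{Max Min FVS} can be computed in time $2^{O(n/r^{3/2})}n^{O(1)}$.
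\end{theorem}

\begin{proof}
If $r<8$, use exhaustive search. If $r\ge n$, any minimal fvs will do. Otherwise let $t=\lfloor\sqrt{r/8}\rfloor\ge1$. Divide each set $Y$ computed below into $t$ possibly empty \emph{blocks} of size at most $\lceil|Y|/t\rceil$.
\begin{enumerate}
\item Compute $S=X(\emptyset)$.
\item For every acyclic subset $A$ of a block of $S$, compute $X(A)$.
\item For every such $A$, and every subset $B$ of a block of $X(A)$ with $A\cup B$ acyclic, compute $X(A\cup B)$.
\end{enumerate}
If a computed fvs has size at least $n/r$, stop at once and return it, as it is an $r$-approximation. If this never happens, return the largest one.

Every block that is used has size at most $b=\lceil n/(rt)\rceil$, and $b\le1+O(n/r^{3/2})$. The greedy procedure is called at most $1+t2^b+t^24^b$ times, which gives the running time.

Suppose that the algorithm does not stop early, and let $k$ be the size of its output. All computed sets, and hence all the sets $A$ and $B$, have size at most $k$. Let $S^*$ be an optimal solution. Choose one private cycle for each vertex of $S^*$, keep only the edges of these cycles, and subdivide each kept edge once. The resulting graph $H$ contains all of $V$ and has the following properties:
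\begin{itemize}
\item every fvs of $G$ is an fvs of $H$, and $S^*$ is a minimal one;
\item every edge of $H$ lies on a cycle;
\item every vertex of $S^*$ has degree two in $H$.
\end{itemize}
The edges of $H$ incident with $S$ form a feedback edge set, so Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:sum}
|S^*|\le\sum_{v\in S}d_H(v)\le2k+\sum_{v\in S\setminus S^*}d_H(v).
\end{equation}

We bound the last sum one block at a time. Let $A$ consist of the vertices of one block of $S$ that lie outside $S^*$. Then $A$ is acyclic, so the algorithm computes $X=X(A)$. Let $B_1,\dots,B_t$ be the blocks of $X$ with the vertices of $S^*$ removed. Each $A\cup B_j$ avoids $S^*$ and is therefore acyclic, so the algorithm also computes $X(A\cup B_j)$.

Let $\mathcal T$ be the family of components of $H-(A\cup X)$ that have a neighbor in $A$. Each edge at $A$ leads to a subdivision vertex, and hence to a member of $\mathcal T$. By Lemma~\ref{lem:count}(a),
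\[
\sum_{v\in A}d_H(v)\le k+|\mathcal T|.
\]
Each $T\in\mathcal T$ has an edge to $A$. This edge lies on a cycle, so $T$ has a second edge to $A\cup X$. For at most $2k$ members $T$ the second edge ends in $X\cap S^*$, because these vertices have degree two. Every other member is joined by two edges to some $A\cup B_j$. For each $j$, Lemma~\ref{lem:count}(b) bounds the number of such members by $|X(A\cup B_j)|+|A\cup B_j|\le3k$. Thus
\[
\sum_{v\in A}d_H(v)\le k+2k+3tk\le6tk.
\]
Summing over the $t$ blocks of $S$ in \eqref{eq:sum}, we obtain
\[
|S^*|\le2k+6t^2k\le8t^2k\le rk.\qedhere
\]
\end{proof}

Taking $r=(n/\log n)^{2/3}$ slightly improves the best known polynomial-time ratio.

\begin{corollary}
\textsc{Max Min FVS} has a polynomial-time approximation algorithm with ratio $O((n/\log n)^{2/3})$.
\end{corollary}

\section{Hardness of Approximation}\label{sec:hard}

It remains to see that the exponent $2/3$ cannot be lowered. We follow the reduction of \cite{DHKLM}, which starts from the following theorem. Here $\alpha(G)$ is the independence number.

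\begin{theorem}[H{\aa}stad~\cite{Hastad}, Zuckerman~\cite{Zuckerman}]\label{thm:is}
Let $\epsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds, in every $n$-vertex graph $G$, an independent set of size at least $\alpha(G)/n^{1-\epsilon}$.
\end{theorem}

\begin{theorem}[Dublois et al.~\cite{DHKLM}]\label{thm:hard}
Let $\epsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, \textsc{Max Min FVS} has no polynomial-time approximation with ratio $n^{2/3-\epsilon}$, and none with ratio $\Delta^{1-\epsilon}$.
\end{theorem}

\begin{proof}
We may assume $\epsilon<2/3$. Let $G=(V,E)$ be an $n$-vertex instance of \textsc{Max Independent Set} with $\alpha=\alpha(G)\ge2$, as complete graphs are trivial. Form $G'$ by adding, for each pair of vertices of $G$, $n$ new vertices adjacent to exactly that pair. Then $G'$ has at most $n^3$ vertices and maximum degree less than $n^2$. Either of the algorithms in the statement would therefore find a $\rho$-approximation $S$ in $G'$, with $\rho=n^{2-2\epsilon}$.

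Let $K$ be a maximum independent set of $G$, and take a minimal fvs of $G'$ disjoint from $K$. For each pair in $K$ it contains at least $n-1$ of the $n$ vertices added for that pair, since any two of them form a cycle with the pair. Hence
\[
\mmfvs(G')\ge(n-1)\binom{\alpha}{2}\ge\frac{n\alpha^2}{8}.
\]

Let $I$ be the larger class in a two-coloring of the forest $G[V\setminus S]$, or any single vertex of $G$ if this forest is empty. Then $I$ is independent and $|V\setminus S|\le2|I|$. A new vertex in $S$ has a private cycle, so both its neighbors lie in $V\setminus S$. Hence
\[
|S|\le n+n\binom{2|I|}{2}\le2n|I|^2.
\]

Since $\mmfvs(G')\le\rho|S|$, we get $\alpha\le4\sqrt\rho\,|I|=4n^{1-\epsilon}|I|$. For large $n$ this is at most $n^{1-\epsilon/2}|I|$, and smaller instances can be solved exactly. By Theorem~\ref{thm:is}, $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\section{Conclusions}

Theorems~\ref{thm:poly} and~\ref{thm:hard} together give the tight polynomial-time approximability of \textsc{Max Min FVS}. The optimal exponent is attained by the greedy procedure itself, once it is started from every set of at most two vertices. Starting it from larger sets gives the whole time-approximation trade-off, with a single-exponential running time. It remains open whether the exponent $n/r^{3/2}$ can be reduced by logarithmic factors. The lower bound of \cite{DHKLM} under the randomized ETH does not exclude this.

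\begin{thebibliography}{99}

\bibitem{Bazgan}
C.~Bazgan, L.~Brankovic, K.~Casel, H.~Fernau, K.~Jansen, K.-M.~Klein, M.~Lampis, M.~Liedloff, J.~Monnot, and V.~Th.~Paschos.
The many facets of upper domination.
\emph{Theoretical Computer Science}, 717:2--25, 2018.

\bibitem{Bodlaender}
H.~L.~Bodlaender.
A cubic kernel for feedback vertex set.
In \emph{STACS 2007}, LNCS 4393, pages 320--331. Springer, 2007.

\bibitem{Boria}
N.~Boria, F.~Della Croce, and V.~Th.~Paschos.
On the max min vertex cover problem.
\emph{Discrete Applied Mathematics}, 196:62--71, 2015.

\bibitem{Cygan}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DHKLM}
L.~Dublois, T.~Hanaka, M.~Khosravian Ghadikolaei, M.~Lampis, and N.~Melissinos.
(In)approximability of maximum minimal FVS.
\emph{Journal of Computer and System Sciences}, 124:26--40, 2022. arXiv:2009.09971.

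\bibitem{Gaikwad}
A.~Gaikwad, H.~Kumar, S.~Maity, S.~Saurabh, and S.~K.~Tripathi.
Maximum minimal feedback vertex set: A parameterized perspective.
arXiv:2208.01953, 2022.

\bibitem{Hastad}
J.~H{\aa}stad.
Clique is hard to approximate within $n^{1-\epsilon}$.
\emph{Acta Mathematica}, 182:105--142, 1999.

\bibitem{LMV}
M.~Lampis, N.~Melissinos, and M.~Vasilakis.
Parameterized max min feedback vertex set.
In \emph{MFCS 2023}, LIPIcs 272, 2023. arXiv:2302.09604.

\bibitem{Mishra}
S.~Mishra and K.~Sikdar.
On the hardness of approximating some NP-optimization problems related to minimum linear ordering problem.
\emph{RAIRO Theoretical Informatics and Applications}, 35(3):287--309, 2001.

\bibitem{Thomasse}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Transactions on Algorithms}, 6(2), 2010.

\bibitem{Zuckerman}
D.~Zuckerman.
Linear degree extractors and the inapproximability of max clique and chromatic number.
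\emph{Theory of Computing}, 3(1):103--128, 2007.

\end{thebibliography}

\end{document}
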